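\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HM}{{\mathcal{HM}}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Mod}{{\mathfrak M}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Av}{Av}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Group isomorphisms and the duality of measure and category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No group isomorphism carries the meager ideal of an uncountable Polish
group onto the Haar null ideal of a Polish group that is locally compact
or abelian. The proof also answers a question of Zindulka on
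null-additive sets. In contrast, under $\CH$ some uncountable abelian
Polish group has an automorphism carrying the Haar null sets onto the
Haar meager sets.
\end{abstract}
\maketitle

For a Polish group $G$ with identity $e$, write $\M(G)$ and $\N(G)$ for
the $\sigma$-ideals of meager sets and of Haar null sets. A set is Haar
null if it lies in a Borel set $B$ such that, for some Borel probability
measure $\nu$, we have $\nu(gBh)=0$ for all $g,h\in G$. In a locally
compact group these are the sets of Haar measure zero (see \cite{EN}).

\begin{definition}
An Erd\H os--Sierpi\'nski mapping on $G$ is a permutation of $G$ that
carries $\M(G)$ onto $\N(G)$ and $\N(G)$ onto $\M(G)$.
\end{definition}

Under $\CH$ such mappings exist on $\mathbb R$ and on $2^\omega$
(\cite{Ox}, \cite{BJ}). A question going back to Ryll-Nardzewski asks:
\begin{quote}
Can an Erd\H os--Sierpi\'nski mapping, in some model of $\ZFC$, be a
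group automorphism?
\end{quote}
The answer is negative for $2^\omega$ by Bartoszy\'nski \cite{Bar} and
for $\mathbb R$ by Kysiak \cite{Kys}. The strongest result known to us is
due to Balka \cite{Bal}, who used Pontryagin duality to treat all
uncountable Polish groups that are both locally compact and abelian. We
show that either of these two hypotheses suffices. Moreover, category
may be taken with respect to an unrelated Polish group topology.

\begin{theorem}\label{main}
Let $G$ be an uncountable Polish group, and let $H$ be a Polish group
that is locally compact or abelian. There is no isomorphism $F:G\to H$
of abstract groups such that for all $X\subseteq G$,
$$X\in\M(G)\iff F[X]\in\N(H).$$
\end{theorem}

Taking $G=H$ answers the question for all uncountable locally compact
Polish groups and all uncountable abelian Polish groups, including
separable Banach spaces. The theorem says more than the earlier results
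even for $H=\mathbb R$ or $H=2^\omega$: no Polish group topology on
these groups has the usual null sets as its meager sets.

Outside locally compact groups, category has a second natural form,
introduced by Darji \cite{Da}. A subset of an abelian Polish group is
\emph{Haar meager} if it lies in a Borel set $B$ such that, for some
continuous map from a nonempty compact metric space into the group, all
translates of $B$ have meager preimages. These sets form a
$\sigma$-ideal $\HM$, which equals $\M$ in the locally compact case. Our
second result shows that $\M$ cannot be replaced by $\HM$ in
Theorem~\ref{main}.

\begin{theorem}\label{positive}
Assume $\CH$. Let $\Gamma=\mathbb B^\omega$, where
$\mathbb B=\bigoplus_\omega\mathbb Z_2$ is discrete. There is an
automorphism $F$ of the abstract group $\Gamma$ such that for all
$X\subseteq\Gamma$,
$$X\in\N(\Gamma)\iff F[X]\in\HM(\Gamma).$$
\end{theorem}

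As in \cite{Bar}, \cite{Kys} and \cite{Bal}, we separate measure from
category by a statement about translations. Ours is the following.
\begin{quote}
($\psi$) There are $K\subseteq G$ and $D\in\M(G)$ with $KD=G$, such that
for each $A\in\M(G)$ some $B\in\M(G)$ satisfies
\begin{equation}\label{pair}
\forall y\in K\ \exists x\in G\quad xA\cup xyA\subseteq B.
\end{equation}
\end{quote}
Write $\psi^\star$ for the same statement about $H$ and $\N(H)$. An
isomorphism as in Theorem~\ref{main} would turn $\psi$ into
$\psi^\star$, so that theorem follows from Theorems~\ref{cat}
and~\ref{meas} below. The case $K=G$, $D=\{e\}$ of $\psi$ is the
property of Carlson \cite{Car} on which the earlier papers rely. Put
$$T(A,B)=\{x: xA\subseteq B\}.$$
Then \eqref{pair} says that $K\subseteq T(A,B)^{-1}T(A,B)$.

Throughout, $\limsup_n E_n$ is the set of points lying in infinitely
many $E_n$. Standard facts of descriptive set theory are used as in
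\cite{Ke}.

\begin{theorem}\label{cat}
Every uncountable Polish group $G$ satisfies $\psi$. If $G$ is locally
compact, one can take $K=G$ and $D=\{e\}$.
\end{theorem}

\begin{proof}
We first show that for every nonempty compact $K$ and every meager $A$
there is a meager $B$ satisfying \eqref{pair}. The construction is a
variant of those in \cite{Car} and \cite{Bal}.

Fix a complete compatible metric. Cover $A$ by an increasing sequence of
closed nowhere dense sets $A_n$. Let $(q_n)$ list a countable dense set,
with every point repeated infinitely often. We define finite families
$\mathcal F_n$ of pairs $(C,W)$, with $C\subseteq K$ compact and $W$
nonempty open, starting from $\mathcal F_0=\{(K,G)\}$.

Let $(C,W)\in\mathcal F_n$ and $y\in C$. Pick $w\in W$ with
$wq_n\notin A_n\cup yA_n$. By continuity there are a compact
neighborhood $C'$ of $y$ in $C$, an open $W'\ni w$ of diameter less than
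$2^{-n}$ with $\overline{W'}\subseteq W$, and an open $V\ni q_n$, such
that
$$W'V\cap(A_n\cup C'A_n)=\emptyset.$$
Finitely many of the sets $C'$ cover $C$. Call the corresponding pairs
$(C',W')$ the successors of $(C,W)$. Let $\mathcal F_{n+1}$ consist of
all successors of members of $\mathcal F_n$, and let $V_n$ be the
intersection of the finitely many sets $V$ involved.

The set $B=G\setminus\limsup_n V_n$ is meager. Given $y\in K$, choose
successive pairs $(C_n,W_n)\in\mathcal F_n$ with $y\in C_n$, and let $w$
be the point common to all $W_n$. For $x=w^{-1}$, the set
$x(A_n\cup yA_n)$ misses $V_n$ for every $n$. Hence
$xA\cup xyA\subseteq B$.

If $G$ is locally compact, it is a countable union of compact sets, and
the union of the corresponding sets $B$ works for $K=G$.

In general, let $K$ be a Cantor set in $G$ and let $\nu$ be a nonatomic
probability measure on $K^{-1}$. Use a right-invariant compatible
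metric. By compactness there are $r_n>0$ such that every ball of radius
$r_n$ has $\nu$-measure less than $2^{-n-2}$. Let $D$ be the complement
of the union of the open balls with centers $q_n$ and radii $r_n$. It is
nowhere dense, and $\nu(Dg^{-1})\geq 1/2$ for every $g$. Thus $K^{-1}$
meets $Dg^{-1}$, which means that $g\in KD$.
\end{proof}

\begin{theorem}\label{meas}
If an uncountable Polish group $H$ is locally compact or abelian, then
$\psi^\star$ fails in $H$.
\end{theorem}

We will find null sets $A$ such that $T(A,B)$ is very small for every
null $B$. The two cases need different constructions, but both use the
following familiar consequence of the Baire theorem.

\begin{lemma}\label{portion}
Let $\nu$ be a Borel measure on a Polish space with a fixed countable
base. Suppose that $Z$ is closed, $\nu(Z)>0$, the sets $E_n$ are open,
and $Z\cap\limsup_nE_n=\emptyset$. Then for some basic open $O$ and
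some $m$,
$$\nu(Z\cap O)>2^{-m}\quad\text{and}\quad
\forall n\geq m\ \ \nu(Z\cap O\cap E_n)=0.$$
\end{lemma}

\begin{proof}
Let $Z'$ be the support of $\nu\rest Z$. It is the union of the closed
sets $Z'\setminus\bigcup_{n\geq m}E_n$, so one of them contains a
nonempty set $Z'\cap O$. Then $\nu(Z\cap O)>0$, and we may increase $m$.
\end{proof}

We begin with locally compact groups. The essential point of the next
theorem is that the bounds $m_n$ are chosen before the neighborhoods
$V_n$. For $2^\omega$, a conclusion of this kind appears in Shelah's
characterization of null-additive sets \cite{Sh}.

\begin{theorem}\label{lc}
Let $H$ be an uncountable locally compact Polish group, and let
$L_0\subseteq L_1\subseteq\cdots$ be nonempty compact sets whose
interiors cover $H$. There are positive integers $m_0<m_1<\cdots$ with
the following property. For every sequence $(V_n)$ of neighborhoods of
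$e$ there is $A\in\N(H)$ such that, for every $B\in\N(H)$, there are
sets $P_n\subseteq L_n$ with $|P_n|\leq m_n$ and
$$\forall x\in T(A,B)\ \forall^\infty n\quad x\in P_nV_n.$$
\end{theorem}

\begin{proof}
Let $\lambda$ be a left Haar measure. We use the Gleason--Yamabe theorem
(see \cite{Tao}): for every neighborhood $V$ of $e$ there are an open
subgroup $H'$ and a compact normal subgroup $N\subseteq V$ of $H'$ such
that $H'/N$ is a Lie group.

\begin{lemma}\label{nbhd}
For every neighborhood $V$ of $e$ and every $\eta>0$ there are symmetric
open neighborhoods $U\subseteq W\subseteq V$ of $e$ such that
$$\lambda(U^2W)\leq3\lambda(W),\qquad \lambda(W)<\eta,\qquad
\lambda(W)\log\frac1{\lambda(U)}<\eta.$$
\end{lemma}

\begin{proof}
Since $H$ is not discrete, we may assume that $V$ is open and so small
that $t<\eta$ and $t\log(1/t)<\eta$ whenever $0<t\leq\lambda(V)$. Take
$H'$ and $N$ as above. If $H'/N$ is discrete, let $U=W=N$.

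Otherwise $H'/N$ has dimension $d\geq1$. Give it a left-invariant
Riemannian metric, and let $W_r\subseteq H'$ be the preimage of the open
ball of radius $r$ about the identity. These sets are symmetric,
$W_rW_s\subseteq W_{r+s}$, and $W_r\subseteq V$ for small $r$. Also
$\lambda(W_r)\sim cr^d$ as $r\to0$, for some $c>0$. As
$(1+1/d)^d<3$, the sets $W=W_r$ and $U=W_{r/(2d)}$ work for small $r$.
\end{proof}

Call a set \emph{$V$-separated} if $x^{-1}y\notin V$ for any two of its
distinct points. The next lemma is a uniform version of the sparse
covering constructions used, for instance, in \cite{EKM}.

\begin{lemma}\label{random}
For every nonempty compact $L\subseteq H$ and every $\eps>0$ there is
$k\geq1$ with the following property. For every neighborhood $V$ of $e$
there is an open set $A$ with $\lambda(A)\leq\eps$ such that
$\lambda(L\setminus PA)<\eps$ for all $V$-separated $P\subseteq L$ of
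size $k$.
\end{lemma}

\begin{proof}
Fix a compact neighborhood $V_0$ of $e$ and put $L'=V_0L^{-1}L$. Let
$\rho(E)=\lambda(E^{-1})$, a right Haar measure. Choose $M$ such that
$\lambda(Es)\leq M\lambda(E)$ for all Borel $E$ and all $s\in L'$. Then
choose $k$ with
$$\lambda(L)\exp\left(-\frac{k\eps}{6M\rho(L')}\right)<\frac\eps2.$$

Given $V$, take $U\subseteq W\subseteq V_0$ as in Lemma~\ref{nbhd}, with
$W^6\subseteq V$ and with $\eta$ small. Let
$\ell=\lfloor\eps/(3M\lambda(W))\rfloor$. For small $\eta$ we have
$$\frac{\eps}{6M}\leq \ell\lambda(W)\leq\frac{\eps}{3M}.$$
Choose $s_1,\dots,s_\ell\in L'$ independently, according to normalized
$\rho$. Put $S=\{s_1,\dots,s_\ell\}$ and $A=U^2WS$. Then $A$ is open and
$\lambda(A)\leq3M\ell\lambda(W)\leq\eps$.

Let $Q\subseteq L$ be maximal such that the sets $qU$, $q\in Q$, are
disjoint. Then $|Q|\leq\lambda(LV_0)/\lambda(U)$, and for each $x\in L$
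there is $q_x\in Q\cap xU^2$. Note that $q_xWS\subseteq xA$. If $P$ is
$V$-separated, the sets $q_xW\subseteq xW^3$, $x\in P$, are disjoint.
It is therefore enough to find $S$ such that
$$\xi_R:=\lambda(L\setminus RWS)<\eps$$
for every $R\subseteq Q$ of size $k$ for which the sets $qW$, $q\in R$,
are disjoint.

Fix such an $R$. For $z\in L$ we have $z\in RWs$ if and only if
$s\in WR^{-1}z$. The latter set lies in $L'$ and has $\rho$-measure
$\lambda(RW)=k\lambda(W)$. So the mean of $\xi_R$ is
$$\lambda(L)\left(1-\frac{k\lambda(W)}{\rho(L')}\right)^{\ell}
<\frac\eps2.$$
Changing one $s_i$ changes $\xi_R$ by at most $b=kM\lambda(W)$. By the
bounded differences inequality \cite{McD}, $\xi_R$ exceeds its mean by
$t$ or more with probability at most $\exp(-2t^2/(\ell b^2))$. Hence
$$\Pr(\xi_R\geq\eps)\leq\exp(-c/\lambda(W)),\qquad
\text{where } c=\frac{3\eps}{2k^2M}.$$
There are at most $(\lambda(LV_0)/\lambda(U))^k$ sets $R$. By the last
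two inequalities of Lemma~\ref{nbhd}, the sum of these probabilities is
less than $1$ when $\eta$ is small enough.
\end{proof}

Let $k_n$ be given by Lemma~\ref{random} for $L_n$ and $2^{-n}$, and
choose positive integers $m_0<m_1<\cdots$ with $m_n\geq nk_n$. Given
neighborhoods $V_n$, which we may take symmetric, let $A_n$ be the open
sets provided by the lemma. The set $A=\limsup_nA_n$ is null.

Let $B$ be null, and fix a compact set $Z$ of positive measure disjoint
from $B$. If $x\in T(A,B)$, then $Z$ misses $\limsup_n xA_n$. By
Lemma~\ref{portion}, $T(A,B)$ is covered by the countably many sets
$$\{x:\forall n\geq m\ \ \lambda(Z\cap O\cap xA_n)=0\},$$
where $O$ is basic open and $\lambda(Z\cap O)>2^{-m}$. List these sets
as $T_0,T_1,\dots$.

Suppose that $T_j$ corresponds to $(O,m)$, that $n\geq m$, and that
$Z\subseteq L_n$. By the choice of $A_n$, the set $T_j\cap L_n$ has no
$V_n$-separated subset of size $k_n$. A maximal $V_n$-separated subset
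$P_{j,n}$ thus has fewer than $k_n$ points, and
$T_j\cap L_n\subseteq P_{j,n}V_n$. For each $j$ this defines $P_{j,n}$
for all large $n$. Let $P_n$ be the union of those $P_{j,n}$ with $j<n$
that are defined.
\end{proof}

A set $X\subseteq H$ is \emph{null-additive} if $XA$ is null for every
null $A$. It has \emph{strict measure zero} if for every sequence
$(U_i)$ of neighborhoods of $e$ there are sets $F_i$ with $|F_i|\leq i$
such that each point of $X$ lies in $F_iU_i$ for all large $i$. By
\cite[Section 6]{Zi}, this is equivalent to the vanishing of all packing
measures on $X$. Zindulka \cite{Zi} proved that strict measure zero
implies null-additivity in every locally compact Polish group. He
obtained the converse for $2^\omega$ (using \cite{Sh}), Euclidean spaces
and tori, and asked whether it always holds. It does.

\begin{corollary}
In a locally compact Polish group, every null-additive set has strict
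measure zero.
\end{corollary}

\begin{proof}
This is clear for countable groups. Otherwise let $X$ be null-additive
and apply Theorem~\ref{lc} to $V_n=\bigcap_{i<m_{n+1}}U_i$ and $B=XA$.
Then $X\subseteq T(A,B)$. Put $F_i=P_n$ for $m_n\leq i<m_{n+1}$, and
$F_i=\emptyset$ for $i<m_0$.
\end{proof}

Without local compactness, $T(A,B)$ can be made countable. The closest
earlier construction we know is that of Elekes and Po\'or \cite{EP}.
They found closed Haar null sets indexed by $2^\omega$ whose union over
any nonempty perfect set of indices is not Haar null. Here the sets are
translates of a single set, and every uncountable set of indices works.
The device of moving compact sets far apart inside a small ball comes
from Solecki \cite{So} and is also used in \cite{EV} and \cite{EP}.

\begin{theorem}\label{ab}
Let $H$ be an abelian Polish group that is not locally compact. There is
a Haar null $G_\delta$ set $A$ such that $T(A,B)$ is countable for every
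$B\in\N(H)$.
\end{theorem}

\begin{proof}
We write $H$ additively and fix a complete invariant metric $d$. No ball
is totally bounded. So there are $0<\delta_n<2^{-n}$ such that an open
ball of radius $2^{-n}$ cannot be covered by finitely many balls of
radius $5\delta_n$. Choose a set $C_n$ of $2^n$ points at distance less
than $\delta_n/2$ from $0$. Let $\mu$ be the distribution of
$\sum_nc_n$, where the $c_n$ are independent and uniform on $C_n$.

Put $R_n=C_n-C_n$. Call $E$ \emph{$n$-sparse} if $E\cap(E+r)=\emptyset$
for all $r\in R_n\setminus\{0\}$. A translate of an $n$-sparse set
contains at most one point of $C_n$. Therefore every translate of an
$n$-sparse Borel set has $\mu$-measure at most $2^{-n}$.

\begin{lemma}\label{sparse}
For every $n$ there is $k_n$ such that, for every Borel probability
measure $\nu$ and every $P\subseteq H$ of size $k_n$, some compact
$n$-sparse set $E$ satisfies $\nu(P+E)>1-2^{-n}$.
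\end{lemma}

\begin{proof}
Let $b=|R_n|$. Choose $m$ with $(1-2^{-b})^m<2^{-n}$ and put $k_n=mb^2$.
Since $|R_n-R_n|\leq b^2$, we can greedily select $P'\subseteq P$ of
size $m$ such that the sets $R_n-p$, $p\in P'$, are disjoint. Partition
$H$ into countably many Borel cells, so small that no cell contains two
points of a translate of $R_n-P'$.

Mark the cells independently with probability $1/2$. Let $E'$ consist of
those $z$ that lie in a marked cell while all $z+r$, for
$r\in R_n\setminus\{0\}$, lie in unmarked cells. This set is Borel and
$n$-sparse. For fixed $z$, the events $z-p\in E'$, $p\in P'$, are
independent and have probability $2^{-b}$. By Fubini's theorem, some
marking gives $\nu(P+E')>1-2^{-n}$. By inner regularity, a compact
subset of $E'$ does as well.
\end{proof}

\begin{lemma}\label{univ}
For every $n$ there is an open $n$-sparse set $A_n$ such that, for every
Borel probability measure $\nu$ and every $P$ of size $k_n$, the set
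$$\{t\in H:\nu(P+A_n-t)>1-2^{-n}\}$$
is open and meets every open ball of radius $2^{1-n}$.
\end{lemma}

\begin{proof}
For open $U$, the function
$(\nu,p_1,\dots,p_k)\mapsto\nu(\bigcup_i(p_i+U))$ is lower
semicontinuous, where measures carry the weak topology. Indeed, take a
compact $E\subseteq U$ that nearly attains the value, and an open
$U'\supseteq E$ at positive distance from $H\setminus U$. Then
$p_i+U'\subseteq p_i'+U$ for $p_i'$ near $p_i$, and the measure of a
fixed open set is lower semicontinuous in $\nu$. In particular, the set
in the lemma will be open.

Every compact $n$-sparse set $E$ has an open $n$-sparse neighborhood
$E^+$ contained in its $\delta_n$-neighborhood. By Lemma~\ref{sparse}
and the Lindel\"of property, there is a countable family of compact
$n$-sparse sets such that for every pair $(\nu,P)$ some member $E$
satisfies $\nu(P+E^+)>1-2^{-n}$. Let $(E_i,q_i)$, $i\in\omega$, list all
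pairs consisting of a member of this family and a point of a fixed
countable dense set.

Choose $t_i$ recursively so that $d(t_i,q_i)<2^{-n}$ and
$$d(E_i+t_i,E_j+t_j)\geq4\delta_n\qquad(j<i).$$
This is possible because the points violating the second requirement lie
within $4\delta_n$ of a compact set, and so are covered by finitely many
balls of radius $5\delta_n$. Put $A_n=\bigcup_i(E_i^++t_i)$. Different
pieces are at least $2\delta_n$ apart, so $A_n$ is $n$-sparse. Finally,
$P+A_n-t_i\supseteq P+E_i^+$, and for each member of the family the
corresponding points $t_i$ visit every open ball of radius $2^{1-n}$.
\end{proof}

Let $A=\limsup_nA_n$. By the Borel--Cantelli lemma, $\mu$ witnesses that
$A$ is Haar null. Let $B$ be a Borel Haar null set with witness $\nu$.

There is a Borel set $Z\subseteq H\times H$ whose sections $Z_t$ are
closed and satisfy $\nu(Z_t)>0$ and $(Z_t+t)\cap B=\emptyset$. To see
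this, consider the Borel sets $C\subseteq H\times H$ which, for each
$\eps>0$, contain a Borel set $Z$ with closed sections such that
$\nu(C_t\setminus Z_t)<\eps$ for all $t$. They include the closed sets
and are closed under countable intersections. They are also closed under
countable unions: use a finite union whose length is a Borel function of
$t$. Hence they include every Borel set, in particular
$\{(t,z):z+t\notin B\}$.

For $x\in T(A,B)$, a basic open set $O$ and $m\in\omega$, let $Y(x,O,m)$
be the Borel set of all $t$ such that
$$\nu(Z_t\cap O)>2^{-m}\quad\text{and}\quad
\forall n\geq m\ \ \nu\bigl(Z_t\cap O\cap(x+A_n-t)\bigr)=0.$$
Since $Z_t$ misses $x+A-t$, Lemma~\ref{portion} shows that for fixed $x$
these sets cover $H$. So one of them is comeager in some nonempty basic
open set $W$.

Suppose that $T(A,B)$ is uncountable. Then the same triple $(O,m,W)$
works for infinitely many $x$. Take $n\geq m$ such that $W$ contains a
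ball of radius $2^{1-n}$, and let $P$ consist of $k_n$ such points $x$.
By Lemma~\ref{univ} there is $t\in\bigcap_{x\in P}Y(x,O,m)$ with
$\nu(P+A_n-t)>1-2^{-n}$. But $Z_t\cap O$ has measure greater than
$2^{-n}$ and meets $P+A_n-t$ in a $\nu$-null set. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{meas}]
It is enough to find, for each $D\in\N(H)$, a set $A\in\N(H)$ such that
$T^{-1}TD\in\N(H)$ whenever $B\in\N(H)$ and $T=T(A,B)$. If $H$ is
abelian and not locally compact, Theorem~\ref{ab} provides one.

Let $H$ be locally compact, with $\lambda$, $L_n$ and $m_n$ as in
Theorem~\ref{lc}. We argue as in the easy direction of the
characterizations in \cite{Sh} and \cite{Zi}. Every open set is a union
of compact sets that cover no point more than twice; take the shells of
a compact exhaustion. So $D$ is covered infinitely often by a sequence
of compact sets with summable measures. Grouping its terms into finite
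blocks, we get compact sets $D_n$ with
$$D\subseteq\limsup_nD_n,\qquad\lambda(D_n)<2^{-n}m_n^{-2}.$$
Choose open $V_n'\ni e$ with $\lambda(V_n'D_n)<2^{-n}m_n^{-2}$. By
compactness there are symmetric neighborhoods $V_n$ of $e$ such that
$V_ngV_n\subseteq gV_n'$ for all $g\in L_n^{-1}L_n$. Let $A$ be given by
Theorem~\ref{lc}. For null $B$ and the corresponding sets $P_n$,
$$T^{-1}TD\subseteq\limsup_n P_n^{-1}P_nV_n'D_n.$$
The $n$-th set on the right has measure less than $2^{-n}$, so
$T^{-1}TD$ is null.
\end{proof}

This proves Theorem~\ref{main}. For Theorem~\ref{positive} we show that
the two ideals on $\Gamma$ share a strong independence property, and
then use a back-and-forth construction. The independence is proved with
the ultrafilter version of Laver forcing (see \cite{JS}). The way
countable exceptional sets arise is borrowed from Laver's work on the
Borel conjecture \cite{La}.

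\begin{proof}[Proof of Theorem~\ref{positive}]
Let $\I$ be $\N(\Gamma)$ or $\HM(\Gamma)$. In a coset of a locally
compact group, \emph{small} will mean null in the first case and meager
in the second. Put $\Gamma'=\Gamma\times2^\omega$ and identify $\Gamma$
with $\Gamma\times\{0\}$.

\begin{lemma}\label{indep}
There are Borel sets $U^r\in\I$ for $r\in2^\omega$, and countable sets
$\Omega_B\subseteq\Gamma'$ for Borel $B\in\I$, with the following
property. Suppose we are given countably many pairs $(B_j,w_j)$, with
$B_j\in\I$ Borel and $w_j\in\Gamma$, and countably many points
$s_l=(v_l,r_l)\in\Gamma'$, such that
$$\forall j,l\quad s_l+w_j\notin\Omega_{B_j}.$$
Then, outside any prescribed countable set, there is $x\in\Gamma$ with
$x+v_l\in U^{r_l}$ for all $l$ and $x+w_j\notin B_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $b_0,b_1,\dots$ be a basis of $\mathbb B$, and let
$Q\subseteq\Gamma$ be the countable group of finitely supported
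elements. For $f\in\omega^\omega$ put
$$K_f=\prod_n\langle b_i:i<f(n)\rangle,\qquad K_f^*=K_f+Q,\qquad
t_f=(b_{f(n)})_n.$$
We regard $K_f^*$ as a locally compact Polish group in which the compact
group $K_f$ is open. Write $K_1$ for $K_f$ when $f\equiv1$.

A Borel set $B$ belongs to $\I$ if and only if it is small in every
coset of some $K_g$. Indeed, a witnessing measure can be taken to have
compact support, a witnessing map has compact range, and every compact
set lies in some $K_g$. Apply the Fubini or Kuratowski--Ulam theorem to
the sum of a point of the witness and a point of $K_g$. If $f$
eventually dominates $g$, then $K_g\cap K_f$ is open in $K_g$, and the
same argument shows that $B$ is small in every coset of $K_f^*$.

An element of $\Gamma'$ is a countable array of binary digits. Call a
homomorphism from $\Gamma'$ to a finite $\mathbb Z_2$-vector space
\emph{finitary} if it depends on finitely many digits. Any homomorphism
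into such a space from a finite subgroup of $\Gamma'$ has a finitary
extension. List as $(Y_a,\phi_a,A_a)$, $a\geq1$, all triples in which
$Y_a$ is a finite power of $\mathbb Z_2$, the map $\phi_a:\Gamma'\to Y_a$
is finitary, and $A_a\subseteq Y_a$. A finite or infinite sequence $f$
of positive integers is \emph{admissible} if for every $n$ in its domain
\begin{enumerate}
\item $|A_{f(n)}|=2^{-n}|Y_{f(n)}|$, and
\item $(\phi_{f(i)})_{i\leq n}$ maps $K_1$ onto $\prod_{i\leq n}Y_{f(i)}$.
\end{enumerate}

Let $\tau$ be admissible of length $n$, and let $P$ be a finite subgroup
of $\Gamma'$. Let $S(\tau,P)$ be the set of $a$ such that $\tau a$ is
admissible, $\phi_a$ is injective on $P$, and the sets $A_a+\phi_a(p)$,
$p\in P$, are pairwise independent for the uniform measure on $Y_a$.
This set is nonempty. To see it, take
$$Y=P\times(\mathbb Z_2^n)^P,\qquad A=\{(p,c)\in Y:c(p)=0\}.$$
The common kernel of the maps $\phi_{\tau(i)}$ in $K_1$ is infinite, so
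it has a subgroup $P'$ of size $|Y|$ with $P\cap P'=\{0\}$. Choose a
finitary $\phi$ that sends each $p\in P$ to $(p,0)$ and maps $P'$ onto
$Y$. The index of $(Y,\phi,A)$ is in $S(\tau,P)$. The sets $S(\tau,P)$
decrease as $P$ grows and have empty intersection. Fix a nonprincipal
ultrafilter $\U_\tau$ containing all of them.

For infinite admissible $f$, let $Y_f=\prod_nY_{f(n)}$ and
$\Phi_f=(\phi_{f(n)})_n:\Gamma'\to Y_f$. By compactness, $\Phi_f$ maps
$K_1$ onto $Y_f$. Define a small subset of $Y_f$ by
$$C_f=\begin{cases}
\{y:\exists^\infty n\ y_n\in A_{f(n)}\}&\text{if }\I=\N(\Gamma),\\
\{y:\forall^\infty n\ y_n\neq0\}&\text{if }\I=\HM(\Gamma),
\end{cases}$$
and put
$$U^r=\{t_f+z: f\text{ is admissible},\ z\in K_f^*,\
\Phi_f(z,r)\in C_f\}.$$
Fix $q\in Q$ and consider the part of $U^r$ obtained from $z\in q+K_f$.
For $x$ in this part, $f(n)$ is the largest index of a basis vector
occurring in $x(n)+q(n)$. So $f$ depends continuously on $x$ and is
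constant on cosets of $K_1$. It follows that this part is Borel and
small in every coset of $K_1$. Thus $U^r$ is a Borel member of $\I$.

We now force with trees of finite admissible sequences that have a stem,
and in which every node $\tau$ extending the stem (possibly equal to it)
has a $\U_\tau$-large set of immediate successors. The generic branch
$f$ eventually dominates every ground model function. We need two
standard facts.
\begin{enumerate}
\item[(a)] For every sentence and every $\tau$, some condition with stem
$\tau$ decides the sentence. Conditions with the same stem are
compatible.
\item[(b)] If $p_\tau$ is a condition with stem $\tau$ for each $\tau$,
then $p_{f\rest n}$ is in the generic filter for all large $n$.
\end{enumerate}
For (a), if it fails at $\tau$, then it fails at $\U_\tau$-almost every
$\tau a$. This yields a condition no extension of which decides the
sentence. For (b), thin out any condition with stem $\tau_0$ to those
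nodes $\tau'$ that belong to $p_\tau$ whenever
$\tau_0\subseteq\tau\subseteq\tau'$.

Work in the extension, and let $B\in\I$ be a Borel set coded in the
ground model. Being small in every coset of $K_g$ is a
$\boldsymbol\Pi^1_1$ property, so $B+t_f$ is small in $K_f^*$. The
surjection $\Phi_f:K_1\to Y_f$ has a continuous linear section, by
duality. Hence $K_f^*$ is the product of the kernel of
$\Phi_f\rest K_f^*$ and a copy of $Y_f$. By the Fubini or
Kuratowski--Ulam theorem, the set
$$\widehat B=\bigl\{y\in Y_f: B+t_f\text{ is not small in }
\{z\in K_f^*:\Phi_f(z)=y\}\bigr\}$$
is small in $Y_f$.

We will define $\Omega_B$ in the ground model so that, for any ground
model data as in the lemma, the extension contains a point $y\in Y_f$
with
\begin{equation}\label{goal}
\forall l\ \ y+\Phi_f(s_l)\in C_f,\qquad
\forall j\ \ y+\Phi_f(w_j)\notin\widehat{B_j}.
\end{equation}
This will suffice. All $v_l$ and $w_j$ lie in $K_f^*$, so we can pick
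$z\in K_f^*$ with $\Phi_f(z)=y$ and $z+w_j\notin B_j+t_f$ for all $j$.
Then $x=t_f+z$ meets the requirements. It avoids the prescribed
countable set because it is not in the ground model. The existence of
such an $x$ is a $\boldsymbol\Sigma^1_1$ statement, so it also holds in
the ground model. We may assume that there is at least one $s_l$, since
otherwise the lemma is trivial.

\smallskip
\emph{The category case.} By the usual description of meager sets
\cite{BJ}, there are $\sigma\in Y_f$ and a partition of $\omega$ into
finite intervals such that every point agreeing with $\sigma$ on
infinitely many of the intervals is outside $\widehat B$. Fix names for
them. If $|\tau|=n$, then by (a) some condition with stem $\tau a$
forces a value $\sigma(\tau a)\in Y_a$ for $\sigma_n$. Let $\Omega_B$ be
the set of $s\in\Gamma'$ such that for some $\tau$,
$$\{a:\phi_a(s)=\sigma(\tau a)\}\in\U_\tau.$$
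Any two points are separated by $\U_\tau$-almost every $\phi_a$. So each
$\tau$ contributes at most one $s$, and $\Omega_B$ is countable. If
$s\notin\Omega_B$ is in the ground model, then for each $\tau$ of length
$n$ some condition with stem $\tau$ forces $\phi_{f(n)}(s)\neq\sigma_n$.
By (b), this inequality holds for all large $n$.

Let $\sigma^j$ be the point associated with $B_j$, and let $j(i)$ take
every value $j$ infinitely often. Choose disjoint intervals $J_i$, with
$J_i$ from the partition associated with $B_{j(i)}$, so far out that
$$\sigma^{j(i)}_n\neq\phi_{f(n)}(s_l+w_{j(i)})\qquad
(n\in J_i,\ l\leq i).$$
For $n\in J_i$ put $y_n=\sigma_n^{j(i)}+\phi_{f(n)}(w_{j(i)})$. For the
remaining $n$ choose $y_n$ different from $\phi_{f(n)}(s_l)$ for all
$l<n$, which is possible as $|Y_{f(n)}|\geq2^n$. Then \eqref{goal}
holds.

\smallskip
\emph{The measure case.} Let $\dot\alpha$ be a name for a number in
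$[0,1]$. By (a), there is a unique number $\lim_\tau\dot\alpha$ such
that conditions with stem $\tau$ force $\dot\alpha$ arbitrarily close to
it. This operation commutes with finite averages, and
$\lim_\tau\dot\alpha=\lim_{a\to\U_\tau}\lim_{\tau a}\dot\alpha$.

Let $\lambda$ be the uniform product measure on $Y_f$. Fix names
$\dot O_i$ for open supersets of $\widehat B$ of measure at most
$2^{-i}$. For $\tau$ of length $n$ and
$u\in Y_\tau:=\prod_{m<n}Y_{\tau(m)}$, let $[u]$ be the cylinder
determined by $u$, and define by conditional measure
$$h_i(\tau,u)=\lim\nolimits_\tau\lambda(\dot O_i\mid[u]).$$
Writing $\Av$ for the average, we have
$$h_i(\tau,u)\leq2^{-i}|Y_\tau|,\qquad
h_i(\tau,u)=\lim_{a\to\U_\tau}\Av_{v\in Y_a}h_i(\tau a,uv).$$
For $s\in\Gamma'$ put
$$\Delta_{i,\tau,u}(s)=\lim_{a\to\U_\tau}
\Av_{v\in A_a+\phi_a(s)}h_i(\tau a,uv)-h_i(\tau,u).$$
This is the limit of the inner products of $v\mapsto h_i(\tau a,uv)$
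with the function $2^n\mathbf 1_{A_a+\phi_a(s)}-1$. For finitely many
distinct $s$ and $\U_\tau$-almost every $a$, the latter functions are
orthogonal in $L^2(Y_a)$ and have squared norm at most $2^n$. Bessel's
inequality gives $\sum_s\Delta_{i,\tau,u}(s)^2\leq2^n$. Therefore the
set
$$\Omega_B=\{s:\Delta_{i,\tau,u}(s)\neq0\text{ for some }i,\tau,u\}$$
is countable.

Let $(s_n')$ be a ground model sequence of points outside $\Omega_B$.
Let $\nu$ be the product of the uniform measures on the sets
$A_{f(n)}+\phi_{f(n)}(s_n')$. We claim that $\nu(\widehat B)=0$ is
forced.

Fix a node $\tau_0$ and $\eta>0$, and take $i$ with
$2^{-i}|Y_{\tau_0}|<\eta$. The marginal $\nu_\tau$ of $\nu$ on $Y_\tau$
is determined by $\tau$. Put $\chi(\tau)=\int h_i(\tau,u)\,d\nu_\tau(u)$.
Then $\chi(\tau_0)<\eta$. Since $s'_{|\tau|}\notin\Omega_B$, we also have
$\lim_{a\to\U_\tau}\chi(\tau a)=\chi(\tau)$ for all $\tau$. So some
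condition with stem $\tau_0$ has $\chi(\tau)<\eta$ at all its nodes
$\tau\supseteq\tau_0$. Assume that it is in the generic filter. By (b),
for all large $n$ and all $u\in Y_{f\rest n}$,
$$\lambda(O_i\mid[u])<h_i(f\rest n,u)+1/2.$$
For these $n$, every cylinder $[u]\subseteq O_i$ of length $n$ has
$h_i(f\rest n,u)>1/2$. The union of such cylinders therefore has
$\nu$-measure at most $2\chi(f\rest n)<2\eta$. These unions increase to
$O_i$, so $\nu(\widehat B)\leq2\eta$. As conditions with the same stem
are compatible, and $\tau_0$ and $\eta$ were arbitrary, the claim
follows.

Finally, let $l(n)$ take every value $l$ infinitely often. Choose the
coordinates $y_n$ independently and uniformly from
$A_{f(n)}+\phi_{f(n)}(s_{l(n)})$. The first half of \eqref{goal} always
holds. The second holds almost surely, by the claim applied to $B_j$ and
$s_n'=s_{l(n)}+w_j$.
\end{proof}

Fix a large regular $\theta$ and a well-ordering of $H(\theta)$. Let
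$(\Mod_\alpha:\alpha<\omega_1)$ be a continuous increasing chain of
countable elementary submodels of $H(\theta)$ with this well-ordering,
such that $(\Mod_\gamma:\gamma\leq\alpha)\in\Mod_{\alpha+1}$. By $\CH$,
every real and every Borel set belongs to one of them. We may take the
assignments $r\mapsto U^r$ and $B\mapsto\Omega_B$, for both ideals, to be
in $\Mod_0$.

Put $\Gamma_\alpha=\Gamma\cap\Mod_\alpha$, and let $I_\alpha$ be the
union of the Borel sets in $\I\cap\Mod_\alpha$. The sequence $(I_\alpha)$
is increasing, continuous and cofinal in $\I$. Moreover,
$\Gamma_\alpha\subseteq I_\alpha=I_\alpha+\Gamma_\alpha$.

\begin{lemma}\label{extend}
Let $\beta<\omega_1$ and let $W\supseteq\Gamma_\beta$ be a countable
subgroup of $\Gamma$. Let $(S_\gamma:\gamma\leq\beta)$ be a continuous
nondecreasing sequence of subsets of $W$ with
$S_\gamma+\Gamma_\gamma=S_\gamma$. Then there is $x\in\Gamma\setminus W$
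such that
$$\forall\gamma\leq\beta\quad S_\gamma=\{w\in W:x+w\in I_\gamma\}.$$
\end{lemma}

\begin{proof}
For $w\in S_\beta$ let $\gamma(w)$ be least with $w\in S_{\gamma(w)}$.
It is zero or a successor, so we can choose
$r_w\in2^\omega\cap\Mod_{\gamma(w)}$ belonging to no earlier model. Since
$U^{r_w}\subseteq I_{\gamma(w)}$, it suffices to find $x\notin W$ such
that
\begin{enumerate}
\item $x+w\in U^{r_w}$ for all $w\in S_\beta$, and
\item $x+w'\notin B$ whenever $\gamma\leq\beta$,
$w'\in W\setminus S_\gamma$, and $B\in\I\cap\Mod_\gamma$ is Borel.
\end{enumerate}
Lemma~\ref{indep} gives such an $x$ unless $(w+w',r_w)\in\Omega_B$ for
some $w,\gamma,w',B$ as above. But $\Omega_B\subseteq\Mod_\gamma$. So in
that case $r_w\in\Mod_\gamma$, whence $w\in S_\gamma$, and also
$w+w'\in\Gamma_\gamma$. This would put $w'$ in $S_\gamma$.
\end{proof}

Write $I_\alpha$ for the sets just defined from $\N(\Gamma)$, and
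$J_\alpha$ for those defined from $\HM(\Gamma)$. We construct an
increasing sequence of automorphisms $F_\alpha$ of $\Gamma_\alpha$ such
that
\begin{equation}\label{good}
w\in I_\gamma\iff F_\alpha(w)\in J_\gamma
\end{equation}
for all $w\in\Gamma_\alpha$ and all $\gamma$. This is automatic for
$\gamma\geq\alpha$. Let $F_0$ be the identity, and take unions at
limits. At successor steps take the least suitable extension in the
well-ordering. Then $F_\beta$ is definable from
$(\Mod_\gamma:\gamma\leq\beta)$, and so lies in $\Mod_{\beta+1}$.

It remains to see that $F_\beta$ has a suitable extension. Suppose that
$g\in\Mod_{\beta+1}$ is an isomorphism $W\to W'$ of countable subgroups
that extends $F_\beta$ and satisfies \eqref{good} for $\gamma\leq\beta$.
Given $z\in\Gamma_{\beta+1}\setminus W$, put
$$S_\gamma=\{g(w):w\in W,\ z+w\in I_\gamma\}\qquad(\gamma\leq\beta).$$
Since $g[\Gamma_\gamma]=\Gamma_\gamma$, Lemma~\ref{extend} applies to
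these sets, the group $W'$ and the ideal $\HM(\Gamma)$. By elementarity
it gives a point $x\in\Gamma_{\beta+1}\setminus W'$. Extend $g$ by
$z+w\mapsto x+g(w)$. The extension is again in $\Mod_{\beta+1}$ and
satisfies \eqref{good} for $\gamma\leq\beta$. Symmetrically, the lemma
for $\N(\Gamma)$ lets us add any point of $\Gamma_{\beta+1}$ to the
range. After $\omega$ alternating steps we have an automorphism of
$\Gamma_{\beta+1}$ as required.

The union $F$ of the maps $F_\alpha$ is an automorphism of $\Gamma$ with
$F[I_\gamma]=J_\gamma$ for all $\gamma$. As the two sequences are
cofinal in their ideals, the theorem follows.
\end{proof}

{\bf Remarks}

\begin{enumerate}
\item Theorems~\ref{cat} and~\ref{meas} show that Carlson's property
holds for category and fails for measure in every uncountable locally
compact Polish group, abelian or not.

\item If $G$ in Theorem~\ref{main} is locally compact and $H$ is
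uncountable, there is not even a homomorphism $F:G\to H$ with
$Y\in\N(H)\iff F^{-1}[Y]\in\M(G)$. The range of such an $F$ would be a
co-null subgroup, hence all of $H$. Given a null set $A$, take a meager
$B$ satisfying \eqref{pair} for $F^{-1}[A]$ and $K=G$. Then
$H\setminus F[G\setminus B]$ is null and satisfies \eqref{pair} for $A$
and $K=H$, contrary to Theorem~\ref{meas}.

\item By Theorem~\ref{ab}, in an abelian Polish group that is not
locally compact, $\ZFC$ proves that the sets $X$ with $X+A\in\N$ for all
$A\in\N$ are exactly the countable ones.

\item We do not know whether Theorem~\ref{main} holds for every Polish
group $H$. Nor do we know whether the automorphism in
Theorem~\ref{positive} can also be made to carry $\HM(\Gamma)$ onto
$\N(\Gamma)$.
\end{enumerate}

\end{document}
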